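\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\Fpb}{\overline{\F}_p}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\WD}{WD}
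\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\title[Number fields ramified at a single prime]{Number fields ramified at a single prime and a question of Milne}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Milne asked whether every integer divides the order of the Galois group of the maximal extension of $\Q$ unramified outside one prime $p$ and infinity.
We show that it does whenever some CM field unramified outside $p$ has a place above $p$ which is moved by complex conjugation. This is the case for $p=349$.
For every prime $p$ we obtain the same conclusion over almost all quadratic fields.
The proof uses Lefschetz numbers to find automorphic forms whose component at $p$ is a prescribed twist of the Steinberg representation.
It also shows that these Galois groups have infinitely many different non-abelian simple composition factors.
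\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and let $\Sigma$ be a finite set of places containing the archimedean ones. Let $K_\Sigma$ be the maximal extension of $K$ unramified outside $\Sigma$, with Galois group $G_{K,\Sigma}$.
Little is known about this profinite group, and even its order, a supernatural number, is hard to determine.
The order matters in global duality, because the $\Sigma$-id\`ele classes form a class formation at those primes $\ell$ for which $\ell^\infty$ divides it.
Milne \cite[Ch.~I, \S4]{Milne} asked which primes have this property, and in particular whether all of them do when $K=\Q$ and $\Sigma=\{p,\infty\}$.
Greenberg asked the stronger question whether the absolute Galois group of $\Q_p$ embeds into $G_{\Q,\Sigma}$ for $p\in\Sigma$.

The idea of attacking these questions with automorphic forms having prescribed local components is due to Chenevier \cite{Chenevier}. He proved the embedding property at a split place $u$ of a CM field, provided that $\Sigma$ also contains the places above an auxiliary prime not divisible by $u$.
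Chenevier and Clozel \cite{CC} then answered both questions over $\Q$ for every $\Sigma$ with at least two primes.
In both papers the auxiliary prime is the coefficient prime of the Galois representations, and the case of a single prime is left open (see the introduction of \cite{CC} and \cite[\S4.2]{Chenevier}).
For a single prime $p$ the cyclotomic fields account for the factor $p^\infty$, and their class groups give further prime factors. Non-solvable extensions are known for every $p$, the last cases being due to Demb\'el\'e \cite{Dembele}, Demb\'el\'e--Greenberg--Voight \cite{DGV} and Dieulefait \cite{Dieulefait}.
To our knowledge, however, Milne's question has not been answered for any $p$.
In this article we answer it for a class of primes which includes $349$.

The difficulty is the following. If the coefficient prime is $p$, the local component at $p$ of an automorphic representation determines only the Weil--Deligne representation attached by Fontaine's theory. The kernel of the Galois representation need not act trivially on it.
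We avoid this by using twists of the Steinberg representation in weight zero. Their Galois representations are ordinary, so the twisting character is visible as a subrepresentation of the decomposition group.
At a split place of a unitary group in $n$ variables, any character of order dividing $n$ can be prescribed.

\subsection{The main result}
Fix a prime $p$. From now on $S$ denotes the set of places dividing $p\infty$, in whichever number field is under consideration.

\begin{definition}
A CM field $E$ is \emph{admissible} if its maximal totally real subfield has at least two places above $p$, and all of them split in $E$.
\end{definition}

\begin{maintheorem}
Let $E$ be an admissible CM field and let $u$ be a place of $E$ above $p$. For any $E$-embedding of $E_S$ into an algebraic closure of $E_u$, the compositum $E_S\cdot E_u$ contains the maximal abelian extension of $E_u$.

Consequently, let $K$ be a number field such that $K_S$ contains an admissible CM field. Then the residue field of $K_S$ at every place above $p$ is $\Fpb$, and every positive integer divides the order of $G_{K,S}$.
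\end{maintheorem}

The theorem does not answer Milne's question for all primes. We do not know whether $\Q_S$ contains an admissible CM field when, for instance, $p=2$. Nor does it give the embedding asked for by Greenberg.

\subsection{Applications}
We describe three consequences.

\subsubsection{The field of rational numbers}
Over $\Q$ a single split place is enough.

\begin{corollary}\label{cor:Q}
Suppose that some CM field unramified outside $p$ has a place above $p$ which is not fixed by complex conjugation.
Then for every $m\geq1$ there is a finite Galois extension of $\Q$, ramified at no prime other than $p$, in which the residue degree of $p$ is divisible by $m$. In particular Milne's question has a positive answer for $p$.

The hypothesis holds for $p=349$, $p=151717$ and $p=1048549$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:closure} the Main Theorem applies with $K=\Q$. The three primes are treated in Proposition \ref{prop:349} and Example \ref{ex:family}.
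\end{proof}

Since $\Q_S\subseteq K_S$, for these primes the Main Theorem applies to every number field $K$.
We shall also see that the hypothesis holds for every prime value, with $a\geq2$, of the polynomial
\begin{equation}\label{eq:D}
 D(a)=4096a^5+2048a^4-3584a^3-1856a^2+192a+229 .
\end{equation}
Bouniakowsky's conjecture predicts infinitely many such values. We have no unconditional proof that infinitely many primes satisfy the hypothesis.

\subsubsection{Other base fields}
If the base field is allowed to vary, no restriction on $p$ is needed.

\begin{corollary}\label{cor:quadratic}
Every positive integer divides the order of $G_{K,S}$ in each of the following cases.
\begin{enumerate}
\item The field $K$ contains a CM field of degree at least $4$ in which $p$ splits completely.
\item The prime $p$ is arbitrary, and $K$ belongs to a set of quadratic fields, depending on $p$, which has density one when the fields are ordered by absolute discriminant.
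\end{enumerate}
\end{corollary}
\begin{proof}
In the first case the given CM field is admissible.

For the second, let $P_-$ be the set of primes $q\equiv3\bmod4$ such that $p$ splits in $\Q(\sqrt{-q})$. Let $P_+$ be the set of primes $q\equiv1\bmod4$ such that $p$ splits in $\Q(\sqrt q)$.
By Dirichlet's theorem the sum of $1/q$ diverges on each set. So the integers with no prime factor in $P_-$, or with none in $P_+$, have density zero.
Fundamental discriminants have positive density, hence almost all of them have prime factors $q_-\in P_-$ and $q_+\in P_+$.
For such a field $K$, genus theory shows that $K_S$ contains $\Q(\sqrt{-q_-},\sqrt{q_+})$. This CM field is admissible.
\end{proof}

\subsubsection{Simple composition factors}
A composition factor of a profinite group means a composition factor of one of its finite continuous quotients.

\begin{corollary}\label{cor:simple}
If $K_S$ contains an admissible CM field, then $G_{K,S}$ has infinitely many pairwise non-isomorphic non-abelian composition factors.
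In particular, infinitely many non-abelian finite simple groups occur as composition factors of Galois groups of number fields ramified only at $349$.
\end{corollary}

The proof needs some group theory and is postponed to Section \ref{sec:simple}.

\subsection{Reduction to unramified CM extensions}\label{sec:reduction}
Let $E$ be admissible and let $\zeta$ be a primitive $2p$-th root of unity. Put $E'=E(\zeta)$, and let $F'$ be the maximal totally real subfield of this CM field.
Since $E'=F'(\zeta)$, the extension $E'/F'$ is unramified at the finite places not above $p$. Since $E'=EF'$, the places above $p$ split in it. Thus $E'$ is admissible.

We have $E'_S=E_S$. Moreover, if $u'$ lies above $u$, the maximal abelian extension of $E'_{u'}$ contains that of $E_u$.
In the proofs of the Main Theorem and of Corollary \ref{cor:simple} we may therefore assume that $E$ is unramified over its maximal totally real subfield at all finite places.

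\subsection{Structure of this article}
Section \ref{sec:CM} constructs the CM fields used in Corollary \ref{cor:Q}. Its computations can be checked by hand.
In Section \ref{sec:Lefschetz} we use Lefschetz numbers and the Euler--Poincar\'e measure to show that twisted Steinberg representations occur for $p$-adic lattices of large covolume.
Section \ref{sec:Galois} states the results on base change and Galois representations which we need, and proves a lemma on ordinary representations.
In Section \ref{sec:proof} these tools are applied to congruence subgroups of definite unitary groups.

\subsection*{Notation}
The absolute Galois group of a field $L$ is $G_L$. The ring of integers of a local or global field $L$ is $\OO_L$.
The $p$-adic cyclotomic character is $\varepsilon$, and its Hodge--Tate weight is $-1$.
The local reciprocity map sends uniformisers to geometric Frobenius elements, and $\rec$ is the corresponding local Langlands correspondence.
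We fix an isomorphism $\Qpb\cong\C$. Using it and the reciprocity map, we identify the finite order characters of $G_L$ and of $L^\times$ for a $p$-adic field $L$.

\section{CM fields ramified at one prime}\label{sec:CM}

\subsection{Passing to the Galois closure}

\begin{lemma}\label{lem:closure}
Let $E_0$ be a CM field unramified outside $p$ which has a place above $p$ not fixed by complex conjugation. Then the Galois closure $E$ of $E_0$ over $\Q$ is an admissible CM field contained in $\Q_S$.
\end{lemma}
\begin{proof}
The field $E$ is CM and unramified outside $p$, and complex conjugation $c$ is central in $\Gal(E/\Q)$.
By hypothesis $c$ lies outside some decomposition group at $p$. Being central, it lies outside all of them. So every place above $p$ of the maximal totally real subfield splits in $E$.

If there were only one such place, a decomposition group would have index two. Its fixed field would be a quadratic field which is split at $p$ and unramified at all other primes. There is no such field.
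\end{proof}

\subsection{The prime $349$}
We use two standard facts. First, the quartic $a_0x^4+a_1x^3+a_2x^2+a_3x+a_4$ has discriminant $(4I^3-J^2)/27$, where
\begin{align*}
I&=12a_0a_4-3a_1a_3+a_2^2,\\
J&=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_4a_1^2-2a_2^3 .
\end{align*}
Second, adjoining to a $2$-adic field the square root of a unit which is congruent to a square modulo $4$ gives an unramified extension.

The quartic field in the next proposition is well known; see for instance \cite{Ramakrishna}.

\begin{proposition}\label{prop:349}
Let $\theta$ be a root of $f(x)=x^4-x^3-10x^2+3x+20$, and put $F=\Q(\theta)$ and $E=F(\sqrt{\theta-4})$.
Then $E$ is a CM field unramified outside $349$, and it is admissible for $p=349$.
\end{proposition}
\begin{proof}
The values of $f$ at $-3,-2,-1,1,2,3,4$ are $29,-2,9,13,-6,-7,64$. So $f$ has four real roots, all smaller than $4$, and none of them is an integer.
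Modulo $2$ it is the product of $x$ and the irreducible cubic $x^3+x^2+1$. Hence $f$ is irreducible, $F$ is totally real, and $y=\theta-4$ is totally negative.
We have $I=349$ and $J=-37\cdot349$, so the discriminant of $f$ is $349^2$. Thus $F$ is unramified outside $349$.

The element $y$ satisfies
\begin{equation}\label{eq:y}
 y\,(y^3+15y^2+74y+131)=-64 .
\end{equation}
It is therefore a unit at all odd places, and $E/F$ is unramified there.

There are two places above $2$. At the first, the completion is $\Q_2$ and $y$ is even. The second factor in \eqref{eq:y} is then a unit, so $y$ has valuation $6$. This factor is thus congruent to $131\equiv-1$ modulo $4$, which gives $y/64\equiv1\bmod4$.
At the second place $\theta$ is a unit, and $f(\theta)=0$ gives $\theta^3\equiv(\theta-1)^2\bmod4$. Hence $y\equiv\theta\equiv(1-\theta^{-1})^2\bmod4$.
So $E/F$ is unramified at both places.

Finally,
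\[
256\,f(X/4)=(X-13)^3(X+35)+349\,(2X^2-44X+235).
\]
At a place of $F$ above $349$ we therefore have $4\theta\equiv13$ or $4\theta\equiv-35$, and both cases occur. Correspondingly $4y\equiv-3$ or $4y\equiv-3\cdot17$.
Modulo $349$ we have $-3\equiv104^2$ and $17\equiv53^2$. So all places above $349$ split in $E$.
\end{proof}

\subsection{A family of examples}

\begin{proposition}\label{prop:family}
Let $Q\in\Z[s]$ be a quartic with $Q(2)=Q(-2)=1$ and with four roots in the interval $(-2,2)$. If its discriminant is a prime $p$, then $p$ satisfies the hypothesis of Corollary \ref{cor:Q}.
\end{proposition}
\begin{proof}
A linear factor $ks+m$ of $Q$ in $\Z[s]$ would satisfy $|2k+m|=|2k-m|=1$, which forces $k=0$. Two irreducible quadratic factors would make the discriminant composite. So $Q$ is irreducible.

Let $s$ be a root, and put $F=\Q(s)$ and $\beta=1/(s+2)$. The polynomial $x^4Q(x^{-1}-2)$ is monic and integral, has the root $\beta$, and has discriminant $p$. Hence $F$ is totally real of discriminant $p$, and its different $\mathfrak d$ is a prime ideal above $p$.

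The algebraic integer $y=1-4\beta=(s-2)/(s+2)$ is totally negative and has norm $Q(2)/Q(-2)=1$. It is a unit congruent to $1$ modulo $4$. So $E=F(\sqrt y)$ is a CM extension of $F$, unramified at all finite places.

Let $\eta$ be the quadratic Hecke character of $E/F$. It is unramified at all finite places and non-trivial at the four real places, so its root number is $i^{-4}\eta(\mathfrak d)=\eta(\mathfrak d)$ (see \cite[VII, \S8]{Neukirch}).
Its $L$-function is $\zeta_E/\zeta_F$, so the root number equals $1$. Thus $\mathfrak d$ splits in $E$.
\end{proof}

\begin{example}\label{ex:family}
The quartic $2s^4+s^3-10s^2-4s+9$ takes the value $1$ at $\pm2$, is negative at $-7/4$ and $1$, and is positive at $0$. Its discriminant is the prime $151717$.

For $a\geq2$ the quartic $as^4+s^3-4as^2-4s+1$ takes the value $1$ at $0$ and $\pm2$, and is negative at $\pm1$. Its discriminant is the number $D(a)$ in \eqref{eq:D}, and $D(3)=1048549$ is prime.

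The polynomial $D$ satisfies the conditions of Bouniakowsky's conjecture. It has no fixed prime divisor, since $D(0)=229$ and $D(1)=1125$.
Its complex roots have absolute value less than $2$, so every non-constant factor in $\Z[a]$ has absolute value greater than $1$ at $a=3$. As $D(3)$ is prime, $D$ is irreducible.
\end{example}

\section{Lefschetz numbers on quotients of a building}\label{sec:Lefschetz}

Let $L$ be a finite extension of $\Q_p$ and let $n\geq2$. Put $H=\PGL_n(L)$, and let $\mathcal B$ be its Bruhat--Tits building and $\St$ its Steinberg representation.
The result of this section is a simple explicit case of the limit multiplicity principle (cf.~\cite{Clozel}).

\subsection{Euler--Poincar\'e characteristics}
A torsion-free cocompact lattice $\Gamma\subset H$ acts freely on $\mathcal B$, and the quotient is a finite complex. Let $e(\Gamma)$ be its Euler characteristic.
The space $C^\infty(\Gamma\backslash H)$ is a direct sum of irreducible unitarisable representations $\pi$, each with finite multiplicity $m_\Gamma(\pi)$.

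Choose representatives $\tau$ for the $H$-orbits of simplices in $\mathcal B$. The stabiliser $H_\tau$ is compact and open, and it acts on the orientations of $\tau$ through a character $\sgn_\tau$. For an admissible representation $\pi$ put
\[
\EP(\pi)=\sum_\tau(-1)^{\dim\tau}\dim\Hom_{H_\tau}(\sgn_\tau,\pi).
\]
This is the trace of Kottwitz's Euler--Poincar\'e function on $\pi$.

\begin{theorem}[Serre {\cite[\S3]{Serre}}; Casselman \cite{Casselman}, see {\cite[Thm.~$2'$]{Kottwitz}}]\label{thm:EP}
\leavevmode
\begin{enumerate}
\item There is a non-zero invariant measure $\mu$ on $H$, of sign $(-1)^{n-1}$, such that $e(\Gamma)=\mu(\Gamma\backslash H)$ for every torsion-free cocompact lattice $\Gamma$.
\item We have $\EP(\mathbf 1)=1$ and $\EP(\St)=(-1)^{n-1}$. For every other irreducible unitarisable representation $\pi$ we have $\EP(\pi)=0$.
\end{enumerate}
\end{theorem}

\subsection{Twisted Steinberg representations}
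A smooth character $\chi$ of $L^\times$ with $\chi^n=1$ defines a character $\psi=\chi\circ\det$ of $H$.

\begin{proposition}\label{prop:multiplicity}
For every torsion-free cocompact lattice $\Gamma\subset H$ we have
\[
 m_\Gamma(\psi)+(-1)^{n-1}m_\Gamma(\St\otimes\psi)=e(\Gamma).
\]
In particular, $\St\otimes\psi$ occurs in $C^\infty(\Gamma\backslash H)$ as soon as $|e(\Gamma)|\geq2$.
\end{proposition}
\begin{proof}
Let $\Gamma'$ be the kernel of $\psi$ on $\Gamma$. The finite cyclic group $\Delta=\Gamma/\Gamma'$ acts on $Y=\Gamma'\backslash\mathcal B$. Consider the Lefschetz numbers
\[
 \mathcal L(\delta)=\sum_i(-1)^i\Tr\bigl(\delta\mid H^i(Y,\C)\bigr),\qquad \delta\in\Delta .
\]
The action is free, so $\mathcal L(\delta)=0$ for $\delta\neq1$, while $\mathcal L(1)=|\Delta|\,e(\Gamma)$.
The alternating sum of the cohomology of $Y$ is therefore $e(\Gamma)$ times the regular representation of $\Delta$. Taking an isotypic component gives
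\begin{equation}\label{eq:twistedEuler}
 \sum_i(-1)^i\dim H^i(\Gamma,\psi^{-1})=e(\Gamma).
\end{equation}

The groups $H^i(\Gamma,\psi^{-1})$ are computed by the $\Gamma$-equivariant alternating cochains on $\mathcal B$ with values in $\psi^{-1}$. To such a cochain $c$ attach the functions $h\mapsto c(h\tau)$ on $H$. This identifies the space of $i$-cochains with
\[
 \bigoplus_{\dim\tau=i}\Hom_{H_\tau}\bigl(\sgn_\tau,\;C^\infty(\Gamma\backslash H)\otimes\psi^{-1}\bigr).
\]
Hence the left side of \eqref{eq:twistedEuler} equals the finite sum $\sum_\pi m_\Gamma(\pi)\EP(\pi\otimes\psi^{-1})$. The formula now follows from Theorem \ref{thm:EP}(2).
The last assertion holds because $m_\Gamma(\psi)\leq1$.
\end{proof}

\section{Galois representations attached to definite unitary groups}\label{sec:Galois}

Let $E$ be a CM field with maximal totally real subfield $F\neq\Q$, and assume that $E/F$ is unramified at all finite places.
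For $n\geq2$ let $U$ be the unitary group scheme over $\OO_F$ of the hermitian form $\sum_{i=1}^nx_i\bar x_i$ on $\OO_E^n$.

The group $U(F_\infty)$ is compact. At every finite place $w$ the scheme $U$ is reductive. So $U$ is quasi-split over $F_w$, and $U(\OO_{F_w})$ is hyperspecial.
If a place $v$ of $F$ splits in $E$ and $u$ lies above $v$, we identify $U(F_v)$ with $\GL_n(E_u)$ by projection.

\subsection{Base change and local-global compatibility}
An automorphic representation of $\GL_n(\A_E)$ has \emph{weight zero} if its archimedean component has the infinitesimal character of the trivial representation.

\begin{theorem}[Labesse {\cite[Cor.~5.3]{Labesse}}, see also \cite{Guerberoff}]\label{thm:BC}
Let $\sigma$ be an irreducible automorphic representation of $U(\A_F)$ with $\sigma_\infty$ trivial.
There are a partition $n=n_1+\dots+n_k$ and conjugate self-dual discrete automorphic representations $\Pi_i$ of $\GL_{n_i}(\A_E)$ whose isobaric sum $\Pi$ has the following properties.
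\begin{enumerate}
\item $\Pi$ has weight zero.
\item If $u$ lies above a finite place $v$ which splits in $E$, then $\Pi_u\cong\sigma_v$.
\item If $w$ is a finite place of $F$ and $\sigma_w$ has a non-zero vector fixed by $U(\OO_{F_w})$, then $\Pi$ is unramified above $w$.
\end{enumerate}
\end{theorem}

The next theorem is the work of many people, among them Clozel, Kottwitz, Harris, Taylor, Labesse, Shin and Chenevier; see \cite{CH} and \cite[Thm.~2.1.1]{BLGGT}. The compatibility at places above $p$ is proved in \cite{BLGGT2} and \cite[Thm.~1.1]{Caraiani}.

\begin{theorem}\label{thm:Galois}
Let $\Pi$ be a conjugate self-dual cuspidal automorphic representation of $\GL_n(\A_E)$ of weight zero. There is a continuous representation $r\colon G_E\to\GL_n(\Qpb)$ with the following properties.
\begin{enumerate}
\item It is unramified at every finite place $w\nmid p$ at which $\Pi$ is unramified.
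\item At every place $u\mid p$ it is de Rham, with Hodge--Tate weights $0,1,\dots,n-1$ for each embedding $E_u\to\Qpb$, and
\[
 \WD(r|_{G_{E_u}})^{\mathrm{F\text{-}ss}}\cong\rec\bigl(\Pi_u\otimes|\det|^{(1-n)/2}\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{Ordinary representations}
It is known that Steinberg representations in weight zero are ordinary; see Geraghty \cite{Geraghty}. We need the diagonal characters exactly, so we include a proof.

\begin{lemma}\label{lem:ordinary}
Let $L$ be a finite extension of $\Q_p$ whose residue field has $q=p^f$ elements. Let $V$ be an $n$-dimensional de Rham representation of $G_L$ over $\Qpb$, with Hodge--Tate weights $0,1,\dots,n-1$ for each embedding of $L$.
Assume that inertia acts trivially on $\WD(V)$ and that a geometric Frobenius has the eigenvalues $1,q,\dots,q^{n-1}$ on it.
Then there is a $G_L$-stable filtration $0=V_0\subset V_1\subset\dots\subset V_n=V$ with $V_{k+1}/V_k\cong\varepsilon^{-k}$.
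\end{lemma}
\begin{proof}
As inertia acts trivially on $\WD(V)$, the representation $V$ is semistable. Choose a finite coefficient field $C$ over which $V$ is defined and which contains the images of all embeddings of $L$. Let $L_0$ be the maximal unramified subfield of $L$.

The module $M=D_{\mathrm{st}}(V)$ is free of rank $n$ over $L_0\otimes C$, and the linear operator $\varphi^f$ has the eigenvalues $q^j$ for $0\leq j<n$.
Each eigenspace $M^j=\ker(\varphi^f-q^j)$ is $\varphi$-stable and free of rank one. The relation $N\varphi=p\varphi N$ gives $NM^j\subseteq M^{j-1}$, where $M^{-1}=0$.
So $M_k=M^0\oplus\dots\oplus M^{k-1}$ is a $(\varphi,N)$-submodule. We give it the induced filtration.

Divide the usual Newton and Hodge numbers $t_N$ and $t_H$ by $[C:\Q_p]$. Then
\[
 t_N(M_k)=0+1+\dots+(k-1).
\]
For each embedding of $L$, the jumps of the filtration on $M_k$ are $k$ distinct elements of $\{0,\dots,n-1\}$. The number $t_H(M_k)$ is the average of their sums, so $t_H(M_k)\geq t_N(M_k)$.
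Weak admissibility of $M$ gives the opposite inequality. Hence $M_k$ is weakly admissible, and its jumps are $0,\dots,k-1$ for every embedding.

By \cite{CF}, the module $M_k$ corresponds to a subrepresentation $V_k$. The character $(V_{k+1}/V_k)\otimes\varepsilon^k$ is crystalline with all Hodge--Tate weights $0$, and is therefore unramified. Since $\varphi^f$ acts as the identity on its Dieudonn\'e module, it is trivial.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Setting}
Let $E$ be an admissible CM field with maximal totally real subfield $F$. By Section \ref{sec:reduction} we assume that $E/F$ is unramified at all finite places. Note that $F\neq\Q$, so the results of Section \ref{sec:Galois} apply.

Fix a place $u$ of $E$ above $p$, and let $v$ be the place of $F$ below it. Choose another place $v'$ of $F$ above $p$, and a place $u'$ of $E$ above $v'$.
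The Steinberg component will be prescribed at $v$. The place $v'$ serves only to make the level small, and this costs no ramification outside $p$.

\subsection{Congruence subgroups}
Fix $n\geq2$. For $t\geq2$ let $K_{v'}(t)$ be the kernel of reduction modulo $p^t$ on $\GL_n(\OO_{E_{u'}})\subset U(F_{v'})$. Put
\[
 K^v(t)=U(F_\infty)\times K_{v'}(t)\times\prod_{w\neq v,v'}U(\OO_{F_w}),
\]
where $w$ runs through the finite places. This is a compact open subgroup of the group of ad\`elic points of $U$ away from $v$.
We regard $\widetilde\Gamma(t)=U(F)\cap K^v(t)$ as a subgroup of $U(F_v)=\GL_n(E_u)$, and write $\Gamma(t)$ for its image in $H=\PGL_n(E_u)$.

\begin{lemma}\label{lem:lattice}
Each $\Gamma(t)$ is a torsion-free cocompact lattice in $H$, and $|e(\Gamma(t))|\to\infty$ as $t\to\infty$.
\end{lemma}
\begin{proof}
The group $U$ is anisotropic over $F$, so $U(F)$ is discrete and cocompact in $U(\A_F)$. Since $K^v(t)$ is compact and open, $\widetilde\Gamma(t)$ is discrete and cocompact in $\GL_n(E_u)$.
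The same argument applied to the centre of $U$ shows that the scalars in $\widetilde\Gamma(t)$ are cocompact in $E_u^\times$. It follows that $\Gamma(t)$ is discrete and cocompact in $H$.

Suppose that a positive power of $\gamma\in\widetilde\Gamma(t)$ is scalar. Then $\gamma$ is diagonalisable, and the ratios of its eigenvalues are roots of unity.
In an algebraic closure of $E_{u'}$ the eigenvalues are congruent to $1$ modulo $p^2$, and so are their ratios. The only root of unity with this property is $1$. Hence $\gamma$ is scalar, and $\Gamma(t)$ is torsion-free.

An element of $\Gamma(t)$ acts by conjugation on $M_n(\OO_{E_{u'}})$, trivially modulo $p^t$. So the decreasing sequence $\Gamma(t)$ has trivial intersection.
The group $\Gamma(2)$ is infinite, because $H$ is not compact. Therefore $[\Gamma(2):\Gamma(t)]\to\infty$, and Theorem \ref{thm:EP}(1) gives the last assertion.
\end{proof}

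\subsection{Galois representations with a prescribed local character}

\begin{theorem}\label{thm:construction}
Let $n\geq2$ and let $\chi$ be a continuous character of $G_{E_u}$ with $\chi^n=1$. There is a continuous representation
\[
 r\colon G_{E,S}\longrightarrow\GL_n(\Qpb)
\]
whose restriction to $G_{E_u}$ is upper triangular in a suitable basis, with diagonal characters $\chi,\ \chi\varepsilon^{-1},\ \dots,\ \chi\varepsilon^{1-n}$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:lattice} we can choose $t$ with $|e(\Gamma(t))|\geq2$. By Proposition \ref{prop:multiplicity}, the representation $\pi=\St\otimes(\chi\circ\det)$ occurs in $C^\infty(\Gamma(t)\backslash H)$. It therefore occurs in the smooth functions on
\[
 \widetilde\Gamma(t)\backslash U(F_v)=U(F)\backslash U(F)\,U(F_v)\,K^v(t)/K^v(t).
\]
This set is open and closed in $U(F)\backslash U(\A_F)/K^v(t)$ and stable under $U(F_v)$. Extension by zero thus embeds $\pi$ in the space of $K^v(t)$-invariant automorphic forms on $U$.

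The space of automorphic forms on $U$ is a direct sum of irreducible representations. So there is an irreducible automorphic representation $\sigma$ with $\sigma_v\cong\pi$ and with a non-zero vector fixed by $K^v(t)$.
In particular $\sigma_\infty$ is trivial, and $\sigma_w$ has a non-zero $U(\OO_{F_w})$-fixed vector for every finite place $w\nmid p$.

Let $\Pi$ be the representation given by Theorem \ref{thm:BC}. It has weight zero and is unramified outside $p$, and $\Pi_u\cong\pi$.
The Langlands parameter of $\pi$ is indecomposable, so the isobaric sum has only one term and $\Pi$ is discrete.
By the description of the discrete spectrum in \cite{MW}, a discrete representation with a square-integrable local component is cuspidal. Hence $\Pi$ is cuspidal.

Let $r$ be attached to $\Pi$ by Theorem \ref{thm:Galois}. It is unramified outside $p$, so it factors through $G_{E,S}$. The Weil group acts on $\rec(\pi\otimes|\det|^{(1-n)/2})$ by
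\[
 \chi\otimes\bigl(1\oplus|\cdot|^{-1}\oplus\dots\oplus|\cdot|^{1-n}\bigr).
\]
Thus $V=r|_{G_{E_u}}\otimes\chi^{-1}$ satisfies the hypotheses of Lemma \ref{lem:ordinary}, and the theorem follows from that lemma.
\end{proof}

\subsection{Proof of the Main Theorem}
Let $g\in G_{E_u}$ act trivially on $E_S$, and let $\chi$ be a character of $G_{E_u}$ of finite order. Choose $n\geq2$ with $\chi^n=1$ and take $r$ as in Theorem \ref{thm:construction}.
Then $r(g)=1$. Since $\chi$ is a subrepresentation of $r|_{G_{E_u}}$, we get $\chi(g)=1$.
This holds for all $\chi$, so $g$ acts trivially on the maximal abelian extension of $E_u$. The first assertion follows by Galois theory.

In particular $E_S\cdot E_u$ contains the maximal unramified extension of $E_u$. As $u$ was arbitrary, $E_S$ has residue field $\Fpb$ at every place above $p$.

Now suppose that $E\subseteq K_S$. Both $KE_S/KE$ and $KE/K$ are unramified outside $S$, so $E_S\subseteq K_S$. Hence $K_S$ also has residue field $\Fpb$ at every place above $p$.
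A decomposition group at such a place surjects onto $\widehat\Z$, so every positive integer divides the order of $G_{K,S}$. \qed

\subsection{Simple composition factors}\label{sec:simple}
It remains to prove Corollary \ref{cor:simple}. We reduce the representations of Theorem \ref{thm:construction} modulo $p$, in prime dimension.

For a number field $E'$, class field theory shows that the prime-to-$p$ part of $G_{E',S}^{\mathrm{ab}}$ is finite. Let $w(E')$ be its order.

\begin{lemma}\label{lem:irreducible}
Let $\ell$ be a prime not dividing $p(p-1)w(E)$. Then $G_{E,S}$ has an irreducible continuous representation of dimension $\ell$ over $\Fpb$.
\end{lemma}
\begin{proof}
Apply Theorem \ref{thm:construction} with $n=\ell$ and with $\chi$ unramified of order $\ell$. Let $\rho$ be an irreducible constituent of the reduction of $r$, and let $m$ be its dimension.
The restriction of $\det\rho$ to $G_{E_u}$ is $\bar\chi^{\,m}\bar\varepsilon^{\,-j}$ for some $j$.
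The order of $\det\rho$ divides $w(E)$, the order of $\bar\varepsilon$ divides $p-1$, and $\bar\chi$ has order $\ell$. So $\ell$ divides $m$, and $m=\ell$.
\end{proof}

The next lemma is a standard application of Clifford theory.

\begin{lemma}\label{lem:group}
Let $\ell\geq5$ be a prime different from $p$, and let $X\subset\GL_\ell(\Fpb)$ be a finite irreducible subgroup. Then at least one of the following holds.
\begin{enumerate}
\item $X$ has a non-abelian composition factor of order at least $\ell$.
\item There are subgroups $X_2\trianglelefteq X_1\leq X$ such that $[X:X_1]\leq120$, the group $X_1/X_2$ is cyclic of order dividing $\ell^2-1$, and $X_2$ has a quotient of order $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Z$ be the group of scalars in $X$, and let $A/Z$ be a minimal normal subgroup of $X/Z$. Since $\ell$ is prime, Clifford's theorem shows that a normal subgroup of an irreducible group of degree $\ell$ is either diagonalisable or irreducible.

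Case (a): $A$ is diagonalisable. As $A$ is not scalar, it has $\ell$ distinct eigenlines, which $X$ permutes transitively. Let $\overline X$ be the resulting permutation group.
A minimal normal subgroup $T$ of $\overline X$ is transitive. Its order is divisible by $\ell$ exactly once, so $T$ is simple.
If $T$ is non-abelian, then (1) holds. Otherwise $T$ has order $\ell$ and $\overline X/T$ is cyclic of order dividing $\ell-1$. Then (2) holds with $X_1=X$ and with $X_2$ the preimage of $T$.

Case (b): $A$ is irreducible and $A/Z$ is non-abelian. Let $A_1/Z$ be a simple direct factor of $A/Z$. The group $A_1$ is non-abelian and normal in $A$, hence irreducible.
By Burnside's theorem it spans the matrix algebra. So $|A_1/Z|\geq\ell^2$, and (1) holds.

Case (c): $A$ is irreducible and $A/Z$ is elementary abelian. The commutator defines a non-degenerate alternating pairing on $A/Z$ with values in $Z$.
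Representatives of the cosets of $Z$ in $A$ span the matrix algebra, and they are eigenvectors for conjugation by $A$ with pairwise distinct characters. Hence $A/Z\cong\F_\ell^2$.

Conjugation preserves the pairing and gives a homomorphism $X\to\SL_2(\F_\ell)$. An element of its kernel acts on $A$ through a homomorphism $A/Z\to Z$. By non-degeneracy it acts as an element of $A$ does, so it lies in $A$ by Schur's lemma. The kernel is therefore $A$.

The image $\overline X$ is irreducible on $\F_\ell^2$, by the minimality of $A/Z$. By Dickson's theorem \cite[II.8.27]{Huppert} there are three possibilities: $\overline X=\SL_2(\F_\ell)$, or $|\overline X|\leq120$, or $\overline X$ has a cyclic subgroup of index at most $2$ whose order divides $\ell\pm1$.
In the first case $\PSL_2(\F_\ell)$ is a composition factor and (1) holds. In the other two cases (2) holds with $X_2=A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:simple}]
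We first treat $G_{E,S}$. Let $\ell$ be a large prime with $\ell\equiv1+p^2\bmod p^4$, so that $p^4$ does not divide $\ell^2-1$. Let $X$ be the image of the representation in Lemma \ref{lem:irreducible}.

Suppose that alternative (2) of Lemma \ref{lem:group} holds, and let $E_1\subseteq E_2\subset E_S$ be the fields corresponding to $X_1$ and $X_2$.
We have $[E_1:E]\leq120$. By Hermite's theorem, $E_1$ lies in a finite set of fields independent of $\ell$.
The extension $E_2/E_1$ is cyclic and unramified outside $S$, and its degree divides $\ell^2-1$. So this degree divides $p^3w(E_1)$, and $E_2$ also lies in a finite set independent of $\ell$.
But $\ell$ divides $w(E_2)$, which is impossible for large $\ell$.
Thus alternative (1) holds for infinitely many $\ell$, and $G_{E,S}$ has non-abelian composition factors of unbounded order.

A profinite group and an open normal subgroup have the same composition factors, up to finitely many isomorphism classes. The same then holds for any open subgroup, by passing to its normal core.
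If $E\subseteq K_S$, the open subgroup $\Gal(K_S/KE)$ of $G_{K,S}$ surjects onto an open subgroup of $G_{E,S}$. So $G_{K,S}$ has non-abelian composition factors of unbounded order as well.
The statement about $349$ follows from Proposition \ref{prop:349}.
\end{proof}

\end{document}
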